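\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\DeclareMathOperator{\Pic}{Pic}
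\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[Manin's Conjecture for Integral Points]{On the Geometric Consistency of \\ Manin's Conjecture for Integral Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a log Fano pair $(X,D)$ over a number field, we show that the maps $Y\to X$ for which the predicted growth of integral points of bounded log anticanonical height exceeds the one predicted for $X$ factor through finitely many thin maps. We also prove that, away from a proper closed subset of $X$, the maps with rigid log adjoint divisor are fibered over algebraic tori with fibers of bounded degree.
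\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Manin's conjecture predicts that a Fano variety $X$ over a number field has about $cH^a(\log H)^{b-1}$ rational points of height at most $H$, where $a$ and $b$ are geometric invariants. Subvarieties and covers of $X$ may have larger invariants, and their points must be discarded. These points can be Zariski dense \cite{BT96}, which led Peyre \cite{Pey03} to allow the removal of a thin set. Building on \cite{HJ17,LT17,Sen21}, Lehmann, Sengupta and Tanimoto \cite{LST22} proved that all maps with larger invariants together contribute only a thin set. This is known as the geometric consistency of Manin's conjecture.

For integral points the conjecture took shape more recently. Here one considers a \emph{log Fano pair} $(X,D)$: the variety $X$ is smooth, projective and geometrically integral, $D$ is a reduced divisor with geometrically simple normal crossings, and $L:=-(K_X+D)$ is ample. Chambert-Loir and Tschinkel \cite{CT10} related the power of the logarithm to the Clemens complexes of $D$ at the archimedean places. Wilsch \cite{Wil22} attached a Picard group and an effective cone to each face of these complexes, and Santens \cite{San23} formulated a general conjecture and proved it for toric varieties; see also \cite{CLT26}. To our knowledge the geometric consistency of this conjecture has remained open. The related problem for klt Campana points is raised in \cite[Remark 4.7]{Tan21}.

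In this paper we prove geometric consistency for integral points. The method of \cite{LST22} does not apply directly, because it rests on the boundedness of mildly singular Fano varieties \cite{Bir21}. With a reduced boundary the relevant subvarieties and covers are unbounded, already for $X=\mathbb{P}^3$; see Example \ref{exa:unbounded}.

A \emph{log map} is a morphism $f\colon Y\to X$ from a smooth projective geometrically integral variety which is generically finite onto its image, such that $D_Y:=f^{-1}(D)_{\mathrm{red}}$ is a divisor with geometrically simple normal crossings. Local points $\by=(y_v)$ of $Y$ at finitely many places select a face of the Clemens complex, and hence invariants $a(Y;\by)$ and $b(Y;\by)$. Our main result compares them with those of $X$.

\begin{thmA}[= Theorem \ref{thm:main}]\label{thmA}
Let $(X,D)$ be a log Fano pair over a number field $k$. There are finitely many thin maps $X_j\to X$ over $k$ with the following property. If an adapted log map $f\colon Y\to X$ does not factor rationally through any of them, then
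\[ \big(a(Y;\by),\,b(Y;\by)\big)\leq\big(a(X;f(\by)),\,b(X;f(\by))\big) \]
in the lexicographic order, for every finite set of places and every $\by$. If, moreover, $a(Y;\by)=1$, then $f$ is not face contracting at $\by$.
\end{thmA}

All terms are defined in Subsection \ref{subsec:logmaps}. Being adapted is a normal crossings condition, and every log map acquires it after a blow-up. There is no restriction on $\dim X$, on the strata of $D$ or on the units of $X\setminus D$. The analogue of \cite[Theorem 1.4]{LST22} follows.

\begin{corA}[= Corollary \ref{cor:thin}]
Let $(X,D)$ be a log Fano pair over a number field $k$. Let $f\colon Y\to X$ run over the adapted log maps which, at some $\by$, have larger invariants than $X$ or are face contracting. Then $\bigcup_f f(Y(k))$ is contained in a thin subset of $X(k)$.
\end{corA}

Our second goal is to describe the geometry behind these statements. Put
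\[ \Xi_Y:=K_Y+D_Y+f^*L . \]
We call $f$ \emph{rigid} if $\kappa(\Xi_Y)=0$. In this case $R_Y$ denotes the effective $\Q$-divisor with $R_Y\sim_\Q\Xi_Y$, and $Y^\circ:=Y\setminus\Supp(D_Y+R_Y)$. The \emph{degree} of $f$ is $(f^*L)^{\dim Y}$. If $D_1,\dots,D_r$ are the geometric components of $D$, then the \emph{contact vector} of a divisor $E$ over $Y$ is $c(E):=(\ord_Ef^*D_l)_l\in\Z^r$. The next theorem says that tori are the only source of unboundedness.

\begin{thmA}[= Theorem \ref{thm:structure}]\label{thmC}
Let $(X,D)$ be a complex log Fano pair. There are a closed subset $V\subsetneq X$ and a constant $C$ such that $\Xi_Y$ is pseudo-effective for every log map $f\colon Y\to X$ with $f(Y)\not\subseteq V$. If such a map is rigid, then:
\begin{enumerate}[\normalfont (i)]
\item $R_Y$ is an integral divisor, and the components of $D_Y$ through any stratum not contained in $\Supp R_Y$ have linearly independent contact vectors;
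\item there is a dominant morphism $Y^\circ\to\G$ to an algebraic torus whose geometric generic fiber is birational to a rigid log map of degree at most $C$, and every prime divisor on $Y^\circ$ which does not dominate $\G$ is principal.
\end{enumerate}
\end{thmA}

For $D=0$ the first assertion is the anticanonical case of the theorem of Hacon and Jiang \cite{HJ17}. The proof of Theorem \ref{thmC} has three main ingredients: Birkar's theorems on complements and on Fano varieties \cite{Bir19,Bir21}, the canonical bundle formula, and Koll\'ar's theorem on $\mathbb{P}^1$-links \cite{Kol16}. We take a fibration of $Y$ with fibers of bounded degree and of the largest possible dimension. A minimal horizontal stratum maps to a torus bundle over a stratum of $D$, and this allows us to prove that the base is a torus.

Part (i) controls the contribution of the Clemens complex to $b(Y;\by)$. Part (ii) reduces the contribution of the Picard group to a bounded problem, which we treat by Hilbert's irreducibility argument as in \cite{LT17,LST22}.

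\begin{thmA}[= Theorem \ref{thm:picard}]
Let $(X,D)$ be a log Fano pair over a number field $k$. There are finitely many thin maps $X_j\to X$ such that $\Pic(X\setminus D)_\Q\to\Pic(Y^\circ)_\Q$ is surjective for every rigid log map $Y\to X$ which does not factor rationally through any of them.
\end{thmA}

We close with two comments on scope. First, we compare predicted growth rates and do not count points. In particular, we do not claim that removing our thin set suffices for an asymptotic formula. Second, we treat only the log anticanonical polarization, and its ampleness is needed for Theorem \ref{thmC}; see Example \ref{exa:nef}.

\section{Preliminaries}

We fix a log Fano pair $(X,D)$ and set $U:=X\setminus D$ and $L:=-(K_X+D)$. From Subsection \ref{subsec:CY} to the end of Section \ref{sec:structure} we work over $\C$, and we apply the results freely to geometric generic fibers. We follow \cite{KM98} for pairs and \cite{BZ16} for generalized pairs.

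A \emph{contraction} is a projective surjective morphism of normal varieties with connected fibers. A \emph{fibration} is a dominant rational map with geometrically irreducible generic fiber. A subvariety or a valuation is \emph{horizontal} if it dominates the base, and \emph{vertical} otherwise. A \emph{stratum} of a dlt pair $(Y,\Delta)$ is an irreducible component of an intersection of components of $\lfloor\Delta\rfloor$, where $Y$ itself is allowed. A \emph{thin map} is a morphism from an integral projective variety which is generically finite onto its image and has no rational section. A \emph{thin set} is the union of the images of the rational points under finitely many thin maps.

\subsection{Log maps and their invariants}\label{subsec:logmaps}

Let $f\colon Y\to X$ be a log map. For $0<\varepsilon\ll1$ the divisor $L+\varepsilon D$ is ample, so
\begin{equation}\label{eq:klt}
\Xi_Y=K_Y+(D_Y-\varepsilon f^*D)+f^*(L+\varepsilon D)
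\end{equation}
is the log canonical class of a klt pair with big boundary. By \cite{BCHM10} it has a good minimal model or a Mori fiber space. If $h\colon Y'\to Y$ is a dominant morphism of log maps, then $\Xi_{Y'}-h^*\Xi_Y$ is the logarithmic ramification divisor. It is effective, and it is exceptional if $h$ is birational.

Assume now that $f$ is defined over a number field $k$. Let $\by=(y_v)$ consist of points $y_v\in Y(k_v)$ at finitely many places $v$, and let $A_v$ be the set of irreducible components of $(D_Y)_{k_v}$ through $y_v$. Following \cite{Wil22,San23}, set
\[ \Pic(Y;\by):=\Big(\Div(Y\setminus D_Y)\oplus\bigoplus_v\Z^{A_v}\Big)\Big/\dv k(Y)^\times , \]
and let $\Eff(Y;\by)\subseteq\Pic(Y;\by)_\R$ be the closed cone generated by the effective elements. There is a natural map $\Pic(Y)\to\Pic(Y;\by)$.

\begin{dfn}
We set $a(Y;\by):=\inf\{t\in\R\mid K_Y+D_Y+tf^*L\in\Eff(Y;\by)\}$. If this number is finite, let $\cF(Y;\by)$ be the vector space spanned by the linear forms which are non-negative on $\Eff(Y;\by)$ and vanish on $K_Y+D_Y+a(Y;\by)f^*L$, and set $b(Y;\by):=\dim\cF(Y;\by)$. If $a(Y;\by)=-\infty$, we set $b(Y;\by):=0$.
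\end{dfn}

For $X$ itself we have $a(X;\bx)\in\{1,-\infty\}$. If $\Eff(X;\bx)$ is strictly convex and nonzero, then $a(X;\bx)=1$ and $b(X;\bx)=\operatorname{rk}\Pic(X;\bx)$, which are the exponents of \cite{Wil22,San23}.

For $\bx=f(\by)$, pulling back divisors gives a map $f^*\colon\Pic(X;\bx)\to\Pic(Y;\by)$. As in \cite{LST22}, we call $f$ \emph{face contracting at $\by$} if $a(Y;\by)=1$ and the transpose of $f^*$ is not injective on $\cF(Y;\by)$.

\begin{dfn}
Suppose that $\Xi_Y$ is pseudo-effective and that its Iitaka fibration is a morphism $\varphi\colon Y\to S$. The generic fiber $Y_\eta$ is a rigid log map. Let $\overline R$ be the closure of $\Supp R_{Y_\eta}$. A geometric component of $D_Y$ is \emph{active} if it is horizontal and not contained in $\overline R$. We call $f$ \emph{adapted} if every stratum cut out by active components is horizontal and not contained in $\overline R$. We also call $f$ adapted if $\Xi_Y$ is not pseudo-effective.
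\end{dfn}

\begin{rem}
Every log map has an adapted blow-up. First make $\varphi$ a morphism and $D_Y\cup\overline R$ simple normal crossing. Choose an effective ample divisor $H$ on $S$ containing the images of the vertical strata. Then take a log resolution of $D_Y\cup\overline R\cup\varphi^{-1}(H)$ which is an isomorphism over $S\setminus H$.
\end{rem}

\subsection{Calabi--Yau pairs}\label{subsec:CY}

\begin{dfn}
A \emph{CY pair} is a projective lc generalized pair $(Y,B+M)$ with $K_Y+B+M\sim_\Q0$ and with $Y$ of Fano type. Its log discrepancy function is denoted by $A_Y$. A \emph{model} of $Y$ is a $\Q$-factorial projective variety birational to $Y$, each of whose prime divisors is a divisor on $Y$ or an lc place.
\end{dfn}

A model with its crepant structure is again a CY pair \cite[Lemma 2.8]{PS09}. Hence every divisor on it has a good minimal model or a Mori fiber space \cite{BCHM10}. Any finite set of lc places appears on some dlt model.

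By \cite[Theorem 1.10]{Bir19} there is an integer $n$ with the following property. Let $(Y,B_0+M)$ be an lc generalized pair of dimension at most $\dim X$, where $Y$ is of Fano type, $B_0$ is reduced, the nef part is b-Cartier and $-(K_Y+B_0+M)$ is nef. Then there is $B\geq B_0$ such that $nB$ is integral and $(Y,B+M)$ is a CY pair. We fix this $n$.

\begin{dfn}
A \emph{CY pair over $X$} is a CY pair $(Y,B+M)$ with a rational map $f\colon Y\dashrightarrow X$, generically finite onto an image which is not contained in $D$, such that the nef part is the b-divisor $f^*L$, the divisor $nB$ is integral, and $B\geq D_Y$. Here $D_Y$ is the sum of the prime divisors mapped into $D$. The degree of $f$ is computed on a resolution.
\end{dfn}

Models, and general fibers of contractions, of a CY pair over $X$ are CY pairs over $X$. Fix $q\geq2$ with $qL$ very ample, and let $\Lambda$ be $1/q$ times the pullback of a very general member of $|qL|$. Then $(Y,B+\Lambda)$ is an lc pair with the same lc places as $(Y,B+M)$. We call $Y$ \emph{dlt} if this pair is dlt.

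For a rational top form $\beta$, possibly with values in $L$, put $A_\beta(w):=1+\ord_w\beta$. We allow formal roots of pluricanonical forms. Thus a CY pair over $X$ carries an $L$-valued form $\omega_Y$ with $A_Y=A_{\omega_Y}$, unique up to a constant. We write $\omega_X$ for a generator of the trivial bundle $\OO_X(K_X+D+L)$.

\begin{lem}\label{lem:toCY}
Let $f\colon Y\to X$ be a log map.
\begin{enumerate}[\normalfont (i)]
\item If $f$ is rigid, then a minimal model $Y'$ of $\Xi_Y$ is a CY pair over $X$ with boundary $D_{Y'}$. The map $Y\dashrightarrow Y'$ contracts exactly the components of $R_Y$, and $A_{Y'}$ is the log discrepancy function of $(Y,D_Y-R_Y)$.
\item If $\Xi_Y$ is not pseudo-effective, then there is a CY pair $(Y',B+M)$ over $X$ with $B\neq D_{Y'}$ whose image contains a general point of $f(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:klt}. For (ii), let $Y'$ be a general fiber of a Mori fiber space of $\Xi_Y$. It is of Fano type and $-(K_{Y'}+D_{Y'}+M)$ is ample, so $B$ exists by the choice of $n$.
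\end{proof}

We use the canonical bundle formula in the following form \cite{Amb05,FG14}. Let $Y\to S$ be a contraction, and let $\Delta\geq0$ be such that $K_Y+\Delta\sim_\Q0$ and $(Y,\Delta)$ is lc over the generic point of $S$. For a divisorial valuation $u$ of $S$ put
\[ A_S(u):=\min_w A_{(Y,\Delta)}(w)/e_w , \]
where $w$ runs over the divisorial valuations whose restriction to $S$ is a positive multiple $e_wu$ of $u$. Then $A_S$ is the log discrepancy function of a generalized pair $(S,B_S+M_S)$ with $K_S+B_S+M_S\sim_\Q0$. If $Y$ is a CY pair over $X$, then we always give $S$ the structure obtained from $\Delta=B+\Lambda$.

\begin{lem}\label{lem:base}
There is $\delta\in(0,1)$ such that the following hold for every contraction $Y\to S$ of a CY pair over $X$.
\begin{enumerate}[\normalfont (i)]
\item $S$ is a CY pair, and its lc places are the valuations dominated by lc places of $Y$.
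\item $A_Y(w)\geq e_wA_S(u)$ for every $w$ over $u$.
\item The nonzero coefficients of $B_S$ and the nonzero values of $A_S$ on prime divisors over $S$ are at least $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) follow from the definition and \cite[Lemma 2.8]{PS09}. By \cite[Proposition 6.3]{Bir19}, the coefficients of $B_S$ lie in a fixed DCC set and the nef part has bounded Cartier index. Suppose that positive log discrepancies tend to $0$. Extracting the corresponding divisors gives CY pairs with a coefficient increasing strictly to $1$. This contradicts the global ACC \cite[Theorem 1.6]{BZ16}.
\end{proof}

We also need the following theorem.

\begin{thm}[{\cite[Theorem 10 and its proof]{Kol16}}]\label{thm:kollar}
Let $Y\to S$ be a contraction, let $(Y,\Delta)$ be dlt with $K_Y+\Delta\sim_{\Q,S}0$, and let $s\in S$ be a point, not necessarily closed. Consider the strata which are minimal among those whose image contains $s$.
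\begin{enumerate}[\normalfont (i)]
\item Any two of them are joined by a chain of such strata, in which consecutive members are divisors in a common stratum and all three have the same image in $S$.
\item If $S$ is a point and two of them are divisors in $Y$, then $Y$ is generically covered by complete rational curves which meet these two divisors and no other component of $\Delta$.
\end{enumerate}
\end{thm}

The curves in (ii) are the general fibers of the Mori fiber space constructed in that proof. They avoid the locus where the inverse of the MMP is not an isomorphism.

\subsection{Admissible fibrations}

A fibration of a CY pair is \emph{admissible} if it is birational to a contraction of some model.

\begin{lem}\label{lem:adm}
Let $(Y,B+M)$ be a CY pair.
\begin{enumerate}[\normalfont (i)]
\item A fibration $Y\dashrightarrow T$ is admissible if and only if, on some model, every rational function without horizontal poles lies in $\C(T)$.
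\item Let $Y\to S$ be a contraction. A fibration of $Y$ over $S$ is admissible if it is admissible on the geometric generic fiber of $Y\to S$.
\item Let $Y\to T$ be a contraction onto a CY pair whose lc places are dominated by lc places of $Y$. For every model $T'$ of $T$, the map $Y\dashrightarrow T'$ is a morphism on some dlt model of $Y$.
\item If $\psi_1,\dots,\psi_a$ are units on $Y\setminus\lfloor B\rfloor$, then the fibration given by the algebraic closure of $\C(\psi_1,\dots,\psi_a)$ in $\C(Y)$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The condition is clearly necessary. Conversely, let $H$ be a general very ample divisor on $T$ and let $H_Y$ be its pullback to the given model. Its sections lie in $\C(T)$, so $Y\dashrightarrow T$ is its Iitaka fibration. This is a morphism on a good minimal model of $H_Y$.

(ii) Extract on $Y$ the lc places which are needed on the geometric generic fiber, and apply (i).

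(iii) Extract lc places on $Y$ until every prime divisor of $T'$ is dominated by a prime divisor of $Y$. For $H$ very ample on $T'$, the divisors $H$ and $H_Y$ then have the same section ring. Take a dlt blow-up of a good minimal model of $H_Y$.

(iv) We may assume that $Y$ is a dlt model. It suffices to show that every exceptional divisor $E$ of the normalized graph of $(\psi_l)\colon Y\dashrightarrow(\mathbb{P}^1)^a$ is an lc place. Suppose that exactly $m$ components of $\lfloor B\rfloor$ contain the center of $E$. Near its generic point, powers of the $\psi_l$ are units times monomials in $m$ functions. Hence the fibers of the graph there have dimension at most $m-1$, and the center has codimension at most $m$. It is therefore a stratum. Over the generic point of a stratum the graph is toroidal, so $E$ is an lc place.
\end{proof}

By (iii), an admissible fibration of the base of a contraction of a CY pair $Y$ over $X$ gives an admissible fibration of $Y$.

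\section{Contact vectors and strata}

Our first lemma is where we use that $L$ is Cartier.

\begin{lem}\label{lem:defined}
Let $Y$ be $\Q$-factorial, let $f\colon Y\dashrightarrow X$ be a rational map, and let $\Lambda$ be as above. Assume that $(Y,B+\Lambda)$ is dlt. Let $W$ be a stratum and let $Q\subset W$ be a prime divisor which is not a stratum. Then $f$ is defined at the generic point of $Q$, and every component of $\lfloor B\rfloor$ through $Q$ contains $W$.
\end{lem}

\begin{proof}
The second assertion is clear. For the first, we may pass to a cover of a neighborhood of the generic point of $Q$ which is \'etale in codimension one and makes the components of $\lfloor B\rfloor$ Cartier. The pair remains dlt. Now $W$ is a normal complete intersection in the Cohen--Macaulay variety $Y$, so $Y$ is smooth at the generic point of $Q$.

On a resolution $p$ of $f$, the fixed part of the pullback of the linear system induced by $|qL|$ is therefore $qP$, where $P=p^*p_*f^*L-f^*L$ is an integral divisor. Hence $\Lambda|_W$ has integral multiplicity along $Q$. Since $Q$ is not an lc center, this multiplicity is zero, so $Q$ does not lie in the base locus.
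\end{proof}

In the next lemma, $S$ is either a point $0$, or a smooth curve with a point $0$ and a local parameter $\varpi$. In the second case we append the entry $\ord_E\varpi$ to $c(E)$. We consider only strata which meet the fiber $Y_0$, and $\Pi(W)$ denotes the span of the vectors $c(E)$ for the components $E\supseteq W$ of $\lfloor B\rfloor$.

\begin{lem}\label{lem:span}
Let $Y\to S$ be a contraction with $Y$ $\Q$-factorial, and let $f\colon Y\dashrightarrow X$ be a rational map with image not contained in $D$. Let $\Lambda'$ be the pullback of a general $\Q$-divisor in an ample class. Assume that $(Y,B+\Lambda')$ is dlt, that $K_Y+B+\Lambda'\sim_{\Q,S}0$ and that $D_Y\subseteq\Supp B$. If $S$ is a curve, assume also that $Y_0\subseteq\lfloor B\rfloor$.
\begin{enumerate}[\normalfont (i)]
\item Let $W_1\neq W_2$ be minimal strata which are divisors in a stratum $W\subseteq Y_0$, cut out by $E_1$ and $E_2$. Then $a_1c(E_1)+a_2c(E_2)\in\Pi(W)$ for some $a_1,a_2>0$.
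\item All minimal strata have the same dimension and the same space $\Pi$. This space contains $c(E)$ for every component $E$ of $\lfloor B\rfloor$ meeting $Y_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Theorem \ref{thm:kollar}(ii), applied to $W$ with its different, gives a complete curve $\Gamma\subseteq W$. It meets $E_1$ and $E_2$, and it meets no other component of $B+\Lambda'$ except those containing $W$. As $\Gamma$ is disjoint from $\Lambda'$, the map $f$ is defined near $\Gamma$ and contracts it. Thus $f^*D_l\cdot\Gamma=0$ for all $l$, and the fiber also has degree zero on $\Gamma$. This says that $\sum_E(E\cdot\Gamma)\,c(E)=0$, which proves (i).

In particular, $\Pi(W_1)=\Pi(W_2)$. Now (ii) follows from Theorem \ref{thm:kollar}(i), since every $E$ contains a minimal stratum.
\end{proof}

We say that a CY pair over $X$ has \emph{independent contacts} if, on a dlt model, the components of $\lfloor B\rfloor$ through any stratum have linearly independent contact vectors. Equivalently, for every quasi-monomial valuation $\nu$ of log discrepancy zero (in the sense of \cite{JM12}), the numbers $\nu(f^*D_l)$ span the value group over $\Q$. So the condition does not depend on the model, and it passes to crepant generically finite covers.

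\begin{lem}\label{lem:connected}
Let $Y\to T$ be a contraction of a dlt CY pair over $X$ whose geometric generic fiber $F$ has independent contacts. Then some minimal horizontal stratum has geometrically irreducible generic fiber over $T$.
\end{lem}

\begin{proof}
The Galois group of $\C(T)$ permutes the strata of $F$ and preserves contact vectors. We must find a fixed minimal stratum. A small $\Q$-factorialization of $F$ does not change the set of strata.

Let $\mathcal{P}\subseteq\R^r_{\geq0}$ be the cone spanned by the contact vectors of the components of $\lfloor B_F\rfloor$. Choose a complete flag of faces $0=\mathcal{P}_0\subset\dots\subset\mathcal{P}_m=\mathcal{P}$. Let $\ell_j\in\Q^r$ be a linear form which is non-negative on $\mathcal{P}$ and cuts out $\mathcal{P}_j$, and let $D^{(j)}:=\sum_l\ell_{jl}D_l$. Replace $B_F$ by $B_F-\varepsilon f^*D^{(j)}$ and $L$ by the ample class $L+\varepsilon D^{(j)}$. This adds $\varepsilon\,\ell_j\cdot c$ to the log discrepancies. For small $\varepsilon$ we get a dlt pair whose reduced boundary consists of the $E$ with $c(E)\in\mathcal{P}_j$. By Lemma \ref{lem:span}(ii) and independence, its minimal strata have codimension $j$.

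Set $W_0:=F$, and suppose that $W_{j-1}$ is a Galois invariant minimal stratum of the $(j-1)$-st pair. It contains a minimal stratum of the $j$-th pair as a divisor. If it contained two, then Lemma \ref{lem:span}(i) would give $\ell_{j-1}\cdot(a_1c(E_1)+a_2c(E_2))=0$. This is impossible, since both vectors lie in $\mathcal{P}_j\setminus\mathcal{P}_{j-1}$. So there is exactly one, say $W_j$, and it is Galois invariant. The stratum $W_m$ is the one we want.
\end{proof}

The last lemma of this section is a logarithmic version of a result of Lehmann and Tanimoto \cite{LT17}.

\begin{lem}\label{lem:family}
Let $(P,D_P)$ be a projective log smooth pair with reduced boundary, and define adjoint divisors using $-(K_P+D_P)$ in place of $L$. Let $T\subseteq\Hilb(P)$ be a subvariety whose universal family dominates $P$. Assume that the general member is integral and that the adjoint divisor of its log resolution has $h^0\leq1$. Then the universal family is generically finite over $P$.
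\end{lem}

\begin{proof}
Let $F$ be a log resolution of a general member $t$, and let $e$ be its codimension. The logarithmic differential of the evaluation map gives a linear map $\bigwedge^eT_tT\to H^0(F,\Xi_F)$. At a general point $x\in F$ it is the determinant of the surjection from $T_tT$ to the normal space at $x$. Its image is one-dimensional, so the kernel of this surjection does not depend on $x$. A vector in the kernel induces the zero normal vector field, hence it is zero. Thus $\dim T=e$.
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{sec:structure}

We first prove the corresponding statement for CY pairs.

\begin{prop}\label{prop:structure}
There are a closed subset $V\subsetneq X$ and a constant $C$ such that every CY pair $(Y,B+M)$ over $X$ whose image is not contained in $V$ has the following properties.
\begin{enumerate}[\normalfont (a)]
\item $B=D_Y$, and $A_Y$ takes integral values on prime divisors over $Y$.
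\item $Y$ has independent contacts.
\item There is a morphism $Y\setminus D_Y\to\G$ to a torus which is an admissible fibration with fibers of degree at most $C$, and every vertical prime divisor on $Y\setminus D_Y$ is principal.
\end{enumerate}
\end{prop}

\begin{proof}
Call a sequence of subvarieties \emph{generic} if every proper closed subset contains only finitely many of them. Suppose that the proposition fails. Then for every $C$ the images of the counterexamples are Zariski dense, and countably many of them suffice. They are all defined over a countable algebraically closed field. By avoiding in turn the closed subsets defined over that field, we find CY pairs $Y_i$ over $X$, with generic images, such that $Y_i$ is a counterexample for $C=i$.

Let $d\geq0$ be the largest integer such that infinitely many $Y_i$ have admissible fibrations with fibers of dimension $d$ and of bounded degree. Pass to this subsequence and choose dlt models with contractions $Y_i\to T_i$ realizing the fibrations. We will prove (a)--(c) along a further subsequence, with $\G$ birational to $T_i$, which is a contradiction. We drop the index $i$. The words \emph{fixed} and \emph{bounded} refer to independence of $i$, and we discard finitely many indices whenever a fixed closed subset has to be avoided.

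\medskip

\emph{Step 1: The fibers.} The images of the fibers of $Y\to T$ have bounded degree. They define maps $T\dashrightarrow\Hilb(X)$ which are generically finite onto their images. After passing to a subsequence, these images are generic in a fixed subvariety $T_0$. Let $\cU\to T_0$ be a resolution of the universal family. The map $g\colon\cU\to X$ is dominant.

Let $F$ be a general fiber of $Y\to T$, lying over $t\in T_0$. A section of $\Xi_{\cU_t}$ gives an effective divisor on $F$ equivalent to $K_F+D_F+M_F\sim_\Q D_F-B_F\leq0$. Hence $h^0(\Xi_{\cU_t})\leq1$, and $g$ is generically finite by Lemma \ref{lem:family}. Then $g^*\omega_X$ induces a nonzero section of $\Xi_{\cU_t}$. It follows that
\begin{equation}\label{eq:fiber}
B_F=D_F,\quad\text{and $\omega_F$ is the pullback of this section.}
\end{equation}
In particular, $A_Y(E)\geq1$ for every horizontal divisor $E$ over $Y$ which is not mapped into $D$.

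We may assume that $g^{-1}(D)$ and the logarithmic ramification divisor of $g$ together have simple normal crossings. At the generic point of a stratum of $g^{-1}(D)$ outside the ramification divisor, $g$ is log \'etale, so the contact vectors there are independent. By \eqref{eq:fiber}, $F$ has independent contacts.

\medskip

\emph{Step 2: A torus action.} By Lemma \ref{lem:connected} there is a minimal horizontal stratum $W\subseteq Y$, say of codimension $m$, such that $W\to T$ is a contraction. Let $\omega_W$ be the residue of $\omega_Y$ and put $A_W:=A_{\omega_W}$. By adjunction, $A_W(Q)\leq1$ for every prime divisor $Q\subset W$, and Lemma \ref{lem:base}(ii) also holds for valuations of $W$.

Let $\nu$ be a monomial valuation at the generic point of $W$ with $\Q$-independent weights. Its rank $m$ is the largest rank of a horizontal lc place. So, on any other dlt model on which the fibration is a morphism, the center of $\nu$ is a minimal horizontal stratum with the same function field, the same residue and the same space $\Pi(W)$. We keep calling it $W$.

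The center of $\nu$ on $\cU_t$ is a stratum of codimension $m$. After passing to a subsequence it lies in a fixed horizontal stratum $\cW\subseteq\cU$ of codimension $m$. We replace $T_0$ by the Stein factorization of $\cW\to T_0$. The maps from $T$ lift to it, and now $\cW\to T_0$ has irreducible general fibers.

Let $Z$ be the smallest stratum of $(X,D)$ containing $g(\cW)$, and let $I:=\{l\mid Z\subseteq D_l\}$. Choose a basis $\mu_1,\dots,\mu_s$ of the lattice of vectors in $\Z^I$ orthogonal to $\Pi(W)$, and set $\mathcal{N}_j:=\OO_X(\sum_l\mu_{jl}D_l)|_Z$. Let $P$ be the fiber product over $Z$ of the bundles $\mathbb{P}(\OO\oplus\mathcal{N}_j)$. Its boundary $D_P$ consists of the zero and infinity sections and the preimage of the boundary of $Z$. Then $-(K_P+D_P)$ is the pullback of $L$, and $\G_m^s$ acts on $(P,D_P)$. Fix rational trivializations of the $\mathcal{N}_j$, with fiber coordinates $\xi_j$.

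The canonical rational section of $\OO_X(\sum_l\mu_{jl}D_l)$ has order zero along the $m$ boundary divisors through $\cW$. Restricting these sections gives a map $\cW\dashrightarrow P$. Since $g$ is log \'etale at the generic point of $\cW$, this map is dominant and generically finite. Up to a constant, the residue of $g^*\omega_X$ is the pullback of $\omega_Z\wedge\dlog\xi$. Here $\omega_Z$ is the residue of $\omega_X$, and $\dlog\xi:=\bigwedge_j\dlog\xi_j$. By Lemma \ref{lem:defined},
\begin{equation}\label{eq:interior}
\text{a prime divisor $Q\subset W$ which is not a stratum is not mapped into $D_P$.}
\end{equation}

The general fiber of $W\to T$ has no proper strata. By \eqref{eq:interior} and the argument of Step 1, the adjoint divisor of its image in $P$ has $h^0\leq1$. Let $T_P\subseteq\Hilb(P)$ be the closure of the set of all $\G_m^s$-translates of the images of general fibers of $\cW\to T_0$. By Lemma \ref{lem:family}, its universal family $\mathcal{V}$ is generically finite over $P$. Comparing dimensions, we see that $T_0\dashrightarrow T_P$ is dominant and generically finite.

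The generic stabilizer of $\G_m^s$ on $T_P$ is finite. Otherwise a general member is birational to a product with a factor $\G_m$, and the unique section of its adjoint divisor is semi-invariant. Its log discrepancies at $0$ and $\infty$ then add up to zero. But both are positive, because the general fiber of $W\to T$ has no lc places.

Let $\cZ\to\overline T$ be a morphism of smooth projective varieties with function fields $\C(\mathcal{V})^{\G_m^s}$ and $\C(T_P)^{\G_m^s}$, such that $\cZ\to Z$ is a morphism. The latter is generically finite, so $L$ is big on $\cZ$. If $n_0$ is the order of the stabilizer, then there are semi-invariant functions
\begin{equation}\label{eq:chi}
\chi_j=\tau_j\,\xi_j^{n_0}\in\C(T_P),\qquad\tau_j\in\C(\cZ),
\end{equation}
and the resulting map $T_0\dashrightarrow\overline T\times\G_m^s$ is dominant and generically finite. By \eqref{eq:interior} and \eqref{eq:chi}, there is a fixed effective divisor $\Theta$ on $\cZ$ such that
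\begin{equation}\label{eq:theta}
\textstyle\sum_j|\ord_Q\chi_j|\leq\ord_Q\Theta\quad\text{for every prime divisor $Q\subset W$ which is not a stratum.}
\end{equation}

Fix a rational top form $\alpha$ on $\overline T$. Define relative $L$-valued forms $\sigma$ on $\cU/T_0$ and $\sigma_0$ on $\cZ/\overline T$ by
\[ g^*\omega_X=\sigma\wedge\alpha\wedge\dlog\chi\qquad\text{and}\qquad\omega_Z=\sigma_0\wedge\alpha . \]
The residue of $\sigma$ along $\cW$ is a constant multiple of $\sigma_0$. On a general fiber $\Phi$ of $\cZ\to\overline T$, the log discrepancies of $\sigma_0$ are positive integers. Thus $\sigma_0|_\Phi$ is regular.

\medskip

\emph{Step 3: Toric fibers.} Let $T\to S$ be a contraction, with $T$ $\Q$-factorial, such that $T\dashrightarrow\overline T$ factors through $S$. Let $Y_x$, $W_x$ and $T_x$ be the fibers over the geometric generic point $x$ of $S$, and let $\Phi$ be the corresponding fiber of $\cZ$. We claim:
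\begin{quote}
$T_x$ is birational to a torus, on which the $\chi_j$ are constant multiples of characters generating a subgroup of finite index. If $\beta$ is the invariant top form, then $A_T=A_\beta$ on $T_x$, $\omega_{Y_x}=\sigma\wedge\beta$ and $\omega_{W_x}=\sigma_0\wedge\beta$.
\end{quote}

By \eqref{eq:fiber} we can write $\omega_{Y_x}=\sigma\wedge\beta'$ with a form $\beta'$ on $T_x$. Then $\omega_{W_x}$ is the pullback of $\sigma_0\wedge\beta'$ under the dominant generically finite map $W_x\dashrightarrow\Phi\times T_x$. Lemma \ref{lem:base}(ii), applied to a valuation over $\Phi\times u$, shows that $A_{\beta'}(u)\geq A_T(u)$ for every $u$.

Let $u$ be a prime divisor on $T_x$ with $A_T(u)>0$, and let $Q\subset W_x$ be a prime divisor over it. Then $Q$ is not a stratum. Since $\sigma_0$ is regular and $A_{\beta'}(u)>0$, every prime divisor over $\Phi\times T_x$ which lies over $u$ and differs from $\Phi\times u$ has log discrepancy greater than $1$. As $A_W(Q)\leq1$, the divisor $Q$ dominates $\Phi$. By \eqref{eq:theta} we get $\ord_u\chi_j=0$. Hence the $\chi_j$ are units on $T_x\setminus\lfloor B_T\rfloor$.

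They define a map $T_x\dashrightarrow\G_m^s$ which is generically finite onto its image. So some wedge product $\beta$ of the $\dlog\chi_j$ is a nonzero section of $K_{T_x}+\lfloor B_T\rfloor$. Since $K_T+B_T+M_T\sim_\Q0$, on $T_x$ we have $\dv\beta=-B_T$ and $M_T\equiv0$. By the negativity lemma the nef part is numerically trivial as a b-divisor, so $A_T=A_\beta$.

It also follows that the normalization of the closure of the image in $\G_m^s$, taken in the function field of $T_x$, has logarithmic Kodaira dimension zero. A normal variety with this property which is finite over a subvariety of a torus is an \'etale cover of a translate of a subtorus \cite[Theorems 26 and 27]{Kaw81}. So it is a torus, with invariant form $\beta$. Finally, $A_{\beta'}\geq A_\beta$ means that $\beta'/\beta$ has no poles, so it is constant. This proves the claim.

\medskip

\emph{Step 4: The map $T\dashrightarrow\overline T$ is constant for large $i$.} Let $S$ have the smallest dimension among the bases of admissible fibrations of $T$ through which this map factors. Suppose that $\dim S>0$ for infinitely many $i$. We will construct an admissible fibration which contradicts the maximality of $d$.

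Choose an admissible fibration $S\to S'$ with $\dim S'<\dim S$ and with $\dim S'$ as large as possible. By Lemma \ref{lem:base}(iii), the underlying variety of a dlt model of $S$ is $\delta$-lc, as it is smooth at the generic points of the strata. After running a $K_S$-MMP over $S'$, we may assume that $S\to S'$ is a Mori fiber space. Its geometric generic fiber $G$ is a $\delta$-lc Fano variety, so it is bounded by \cite[Theorem 1.1]{Bir21}. The map $G\dashrightarrow\overline T$ is not constant, by the choice of $S$. By Lemma \ref{lem:adm}(iii) we may choose models such that $Y\to T\to S$ are morphisms, $Y$ is dlt, and every component of $\lfloor B_S\rfloor$ is dominated by a component of $\lfloor B_T\rfloor$.

For each prime divisor $u\not\subseteq\lfloor B_S\rfloor$ on $S$, choose a prime divisor $t_u\subset T$ dominating it, of multiplicity $e_u$. Lemma \ref{lem:base} gives $\delta\leq A_S(u)\leq1/e_u$. So $e_u$ is bounded, and $e_u=1$ unless $u\subseteq\Supp B_S$. For a nonzero rational function $\psi$ on $T$ put
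\[ N(\psi):=\sum_u\frac{\ord_{t_u}\psi}{e_u}\,u , \]
and let $|N(\psi)|$ be obtained by taking absolute values of the coefficients.

\smallskip

\emph{Step 4a: An inequality on $G$.} Fix an effective very ample divisor $H$ on $\overline T$. Since $L$ is big on $\cZ$, there are a fixed $\theta>0$ and a fixed $\Gamma\sim_\Q L$ with $\Gamma\geq\theta(H+\Theta)$. Fix a rational $\eta\in(0,1)$ such that $(\Phi,\eta\Gamma|_\Phi)$ is klt for general $\Phi$. For general $\Lambda$, the function
\[ w\longmapsto A_W(w)-(1-\eta)\,w(\Lambda)-\eta\,w(\Gamma) \]
is the log discrepancy function of a pair $(W,\Delta_W)$ with $\Delta_W\geq0$ and $K_W+\Delta_W\sim_\Q0$. By Step 3 this pair is lc over the generic point of $S$. Let $B^\sharp$ be the divisor on $S$ given by the canonical bundle formula. Then $-(K_S+B^\sharp)$ is pseudo-effective.

If $u\subseteq\lfloor B_S\rfloor$, then by Theorem \ref{thm:kollar}(i) some stratum of $W$ has image $u$. Hence the coefficient of $u$ in $B^\sharp$ is at least $1+\eta\theta\ord_uH$. For any other $u$, take a prime divisor $Q\subset W$ over $t_u$, and let $e$ be its multiplicity over $u$. It is not a stratum, and $A_W(Q)\leq1$. So the coefficient of $u$ is at least $\eta\ord_Q(\Gamma)/e$. With \eqref{eq:theta} we conclude that
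\begin{equation}\label{eq:psef}
-\Big(K_G+\lfloor B_G\rfloor+\eta\theta\big(H_G+\textstyle\sum_j|N(\chi_j)|\big)\Big)\quad\text{is pseudo-effective on $G$,}
\end{equation}
where $H_G\neq0$ is the pullback of $H$.

Consequently the map $G\dashrightarrow\overline T$ and the divisors $N(\chi_j)$ on $G$ are bounded. So is $\Supp B_G$, by Lemma \ref{lem:base}(iii). Moreover, $G^\circ:=G\setminus\lfloor B_G\rfloor$ has no nonconstant units. Otherwise the set of all units, being Galois stable, defines an admissible fibration of $S$ with base of dimension greater than $\dim S'$, by Lemma \ref{lem:adm}(ii),(iv). By the choice of $S'$, the units then define a generically finite map on $G$. So $K_G+\lfloor B_G\rfloor$ is effective, contrary to \eqref{eq:psef}.

\smallskip

\emph{Step 4b: A new fibration.} Let $T_G$ be the geometric generic fiber of $T\to S'$, and let $K$ be the function field of $G$. By Step 3, the generic fiber of $T_G\to G$ is birational to a torsor under a torus. The torus is split, because the $\chi_j$ are defined over $K$, and so the torsor is trivial. Let $\mathcal{G}$ be its group of units. Then $\mathcal{G}/K^\times\simeq\Z^b$ for some $b$, and the $\chi_j$ generate a subgroup of finite index in it. We regard $N$ as a homomorphism from $\mathcal{G}$ to $\Div(G^\circ)_\Q$. It equals $\dv$ on $K^\times$, so it is determined by the $N(\chi_j)$. Hence $\ker N$ is stable under the Galois group of $\C(S')$, and it defines a fibration of $T$ over $S'$. It is finitely generated modulo constants, since $G^\circ$ has no nonconstant units.

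This fibration is admissible. Indeed, let $\Delta$ be the sum of the prime divisors on $T_G$ which are not lc places and along which some element of $\ker N$ has nonzero order. By Step 3, $\Delta$ is vertical over $G$. Over each prime divisor $u$ of $G$ it omits a component, namely $t_u$ or a component of $\lfloor B_T\rfloor$. So $\Delta$ is very exceptional over $G$, and a $\Delta$-MMP over $G$ contracts it by \cite[Lemma 3.3]{Bir12}. Now Lemma \ref{lem:adm}(iv),(ii) apply.

\smallskip

\emph{Step 4c: Its fibers are bounded.} The pairs $(G,\Supp B_G)$ are bounded and $G$ is rationally connected. Taking a simultaneous log resolution, we see that the groups $\Cl(G^\circ)$ have finitely many presentations, with bounded divisors as generators. The divisors $N(\psi)$ have bounded denominators, and their fractional parts are supported on $B_G$. The image of $\mathcal{G}$ in $\Cl(G^\circ)_\Q$ contains the bounded classes $N(\chi_j)$, which generate a subgroup of finite index. So there are only finitely many possibilities for this image.

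We can therefore choose $z_1,\dots,z_b\in\mathcal{G}$ giving a basis of $\mathcal{G}/K^\times$, such that all $N(z_l)$ are bounded divisors and $z_1,\dots,z_a$ give a basis of the kernel of the map to $\Cl(G^\circ)_\Q$. For a bounded $e>0$ and $l\leq a$ we have $eN(z_l)=\dv h_l$ with $h_l\in K^\times$. The functions $\psi_l:=z_l^e/h_l$ generate a subgroup of finite index in $\ker N$ modulo constants. Write
\[ \chi_j^e=h_j'\prod_{l\leq a}\psi_l^{n_{jl}}\prod_{l>a}z_l^{en_{jl}},\qquad h_j'\in K^\times . \]
Applying $N$, we see first that $n_{jl}$ is bounded for $l>a$, and then that $\dv h_j'$ is bounded on $G^\circ$. As $G^\circ$ has no nonconstant units, the components of $\lfloor B_G\rfloor$ are independent in $\Cl(G)_\Q$. Hence $h_l$ and $h_j'$ have bounded degree on $G$.

A general fiber of our fibration is birational to a component of
\[ \{z_l^e=\gamma_lh_l\ \text{ for }l\leq a\}\subseteq G\times\G_m^b \]
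for constants $\gamma_l$. It has positive dimension, it is bounded, and its map to $\overline T\times\G_m^s$ is given by functions of bounded degree. So its pushforward to $T_0$ is a cycle of bounded degree. Its preimage in $Y$ maps with bounded degree onto the corresponding part of $\cU$, and thus has bounded degree over $X$. This contradicts the maximality of $d$ and completes Step 4.

\smallskip

We may now apply Step 3 with $S$ a point. Thus $T$ is birational to a torus $\G$ with invariant form $\beta$, and
\begin{equation}\label{eq:forms}
A_T=A_\beta,\qquad\omega_Y=\sigma\wedge\beta,\qquad\omega_W=\sigma_0\wedge\beta .
\end{equation}
In particular, $A_Y$ takes integral values. We view a nonzero cocharacter $\lambda$ of $\G$ as a monomial valuation and put $|\lambda|:=\max_j|\lambda(\chi_j)|$. The quotient of $\G$ by the image of $\lambda$ is admissible by Lemma \ref{lem:adm}(iv), and the degree of its fibers in $T_0$ is bounded in terms of $|\lambda|$. So the maximality of $d$ gives
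\begin{equation}\label{eq:large}
\inf_{\lambda\neq0}|\lambda|\longrightarrow\infty\quad\text{as }i\to\infty .
\end{equation}

\medskip

\emph{Step 5: Independent contacts.} By \eqref{eq:forms}, the lc places of $W$ are the valuations which dominate $\Phi$ and extend monomial valuations of $\Phi\times\G$. So a minimal stratum inside $W$ is cut out by $\dim T$ further divisors $E_a$. It dominates $\Phi$, and the corresponding valuations of $W$ restrict to independent cocharacters. By \eqref{eq:chi} and the definition of $\xi_j$,
\begin{equation}\label{eq:order}
\ord_{E_a\cap W}\chi_j=n_0\,\mu_j\cdot c(E_a).
\end{equation}
Hence the $c(E_a)$ are independent modulo $\Pi(W)$. So the contact vectors at this minimal stratum are independent. By Lemma \ref{lem:span}(ii) the same holds at every minimal stratum, which proves (b).

\medskip

In the last two steps, $E$ is a vertical prime divisor over $Y$ with $A_Y(E)\leq1$ which is not mapped into $D$.

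\medskip

\emph{Step 6: The restriction of $\ord_E$ to $\G$ is not monomial.} Suppose that it is a cocharacter $\lambda$. By \cite[Theorem 2.1]{AK00}, after fixed birational modifications we may assume that $\pi\colon(\cU,\Sigma_\cU)\to(T_0,\Sigma_T)$ is a toroidal morphism of projective log smooth pairs. We may also assume that $\Sigma_\cU$ contains $g^{-1}(D)$ and the preimage of the locus where some $\chi_j$ is not a unit.

Let $R_\cU\geq0$ be the divisor of $g^*\omega_X$ as a section of $K_\cU+\Sigma_\cU+g^*L$. It contains every component of $\Sigma_\cU$ which is not mapped into $D$. Let $R_T$ be the divisor of $\alpha\wedge\dlog\chi$ as a section of $K_{T_0}+\Sigma_T$. The relative log canonical bundle of $\pi$ is locally generated by wedge products of logarithmic $1$-forms, and $\sigma$ has divisor $R_\cU-\pi^*R_T$. By \eqref{eq:forms},
\begin{equation}\label{eq:bound}
1\geq A_Y(E)\geq\ord_ER_\cU-\lambda(R_T).
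\end{equation}

We claim that $\lambda(R_T)=0$. Only the part $R_T^h$ which is horizontal over $\overline T$ matters, and it is effective. Flatten the map $T_0\dashrightarrow\overline T\times\G_m^s$, so that it becomes a finite flat morphism of projective varieties, and let $R'$ be the norm of the pullback of $R_T^h$. Then $0\leq\lambda(R_T^h)\leq\lambda(R')$.

Let $\tilde\lambda$ be the monomial valuation of $\C(\overline T)(\chi_1,\dots,\chi_s)$ with weights $\lambda(\chi_j)$. Each extension of $\tilde\lambda$ to $T_0$ has log discrepancy zero for $\alpha\wedge\dlog\chi$, and hence vanishes on $R_T^h$. Thus $\tilde\lambda(R')=0$. Write $R'$ as a difference of very ample divisors. Then its order along any valuation equals $\min_a\ord(p_a)-\min_b\ord(p_b')$ for finitely many fixed Laurent polynomials $p_a,p_b'$ over $\C(\overline T)$. These have only finitely many initial forms, and by genericity each of them is defined and nonzero at the generic point of $T$. Since the $\chi_j$ are monomials on $\G$, the valuations $\lambda$ and $\tilde\lambda$ agree on all $p_a$ and $p_b'$. So $\lambda(R')=0$, as claimed.

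The center of $E$ on $\cU$ does not lie in $g^{-1}(D)$, and the divisors of the $\chi_j$ are supported on $\Sigma_\cU$. Hence $|\lambda|\leq C_1\ord_ER_\cU$ for a fixed $C_1$. By \eqref{eq:bound} we get $|\lambda|\leq C_1$, which contradicts \eqref{eq:large} for large $i$.

\medskip

\emph{Step 7: The remaining vertical divisors.} By Step 6, $E$ lies over a divisor $u$ with $A_T(u)\geq1$. By Lemma \ref{lem:base}(ii), $A_Y(E)=A_T(u)=1$ and $E$ has multiplicity one over $u$. We claim that $u$ is a prime divisor on $\G$, and that no other divisor $E'$ with the properties of $E$ lies over $u$.

Choose $\dim T-1$ functions on $T$ whose residues at $u$ are algebraically independent, and extend the ground field to the algebraic closure of the field they generate. Then $T$ becomes a smooth curve, which we shrink around $u$, and $u$ becomes a point with local parameter $\varpi$.

Take a log resolution $\widetilde Y\to T$ on which $f$ is a morphism and $E,E'$ appear. Let $\widetilde B$ be the reduced union of $D_{\widetilde Y}$ and the fiber over $u$. Let $\widetilde R$ be the divisor of $\omega_Y/\varpi$ as a section of $K_{\widetilde Y}+\widetilde B+f^*L$. It is effective by Step 1 and Lemma \ref{lem:base}(ii). It is rigid on the generic fiber, and it contains neither $E$ nor $E'$. Perturbing $\widetilde B$ by $f^*D$ and by the fiber as in \eqref{eq:klt}, we obtain a good minimal model $(Y',B')$ of $\widetilde R$ over $T$. There $\widetilde R$ becomes a multiple of the fiber which does not contain $E$, so it is zero. Thus $(Y',B'+\Lambda)$ satisfies the hypotheses of Lemma \ref{lem:span}, and $E,E'$ are components of $B'$.

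By \eqref{eq:forms}, the lc places of the stratum $W\subseteq Y'$ are the divisors over $\Phi\times u$. So there is a minimal stratum which is a divisor in $W$ and dominates $\Phi$. It is cut out by a vertical component $E_0$ of $B'$, and its $m+1$ extended contact vectors are independent. By Lemma \ref{lem:span}(ii), their span contains the extended contact vector $(0,1)$ of $E$. Hence $\mu_j\cdot c(E_0)=0$ for all $j$. As in \eqref{eq:order}, this gives $\ord_u\chi_j=0$. So $u$ has a center on $\G$, and since $A_\beta(u)=1$, it is a prime divisor on $\G$.

By Lemma \ref{lem:span}(ii) again, the extended contact vectors are independent at every stratum. So the components of $B'$ which are not mapped into $D$ are pairwise disjoint. Replace $B'$ by $B'-\varepsilon f^*D$ and $L$ by $L+\varepsilon D$. These components become the minimal strata of a dlt pair to which Theorem \ref{thm:kollar}(i) applies. Two of them cannot be divisors in a common stratum with image $u$. So there is only one, and the claim follows.

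\medskip

Now apply Steps 1, 6 and 7 to the prime divisors of the original variety $Y_i$. Those which are not mapped into $D$ have log discrepancy one, which completes the proof of (a). The characters of $\G$ have neither zeros nor poles along them, so they define a morphism $Y\setminus D_Y\to\G$. Every vertical prime divisor on $Y\setminus D_Y$ is the full pullback of a prime divisor on $\G$, hence it is principal. This proves (c) and finishes the proof.
\end{proof}

\begin{thm}\label{thm:structure}
There are a closed subset $V\subsetneq X$ and a constant $C$ such that $\Xi_Y$ is pseudo-effective for every log map $f\colon Y\to X$ with $f(Y)\not\subseteq V$. If such a map is rigid, then it has properties {\normalfont (i)} and {\normalfont (ii)} of Theorem \ref{thmC}.
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{lem:toCY}(ii) and Proposition \ref{prop:structure}(a). For the second, apply the proposition to the model $Y'$ of Lemma \ref{lem:toCY}(i). The varieties $Y^\circ$ and $Y'\setminus D_{Y'}$ are isomorphic in codimension one, and the monomial valuations at a stratum of $D_Y$ outside $\Supp R_Y$ are lc places of $Y'$. The fibers are rigid by \eqref{eq:fiber}.
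\end{proof}

The torus cannot be omitted from the theorem, and neither can the ampleness of $L$.

\begin{exa}\label{exa:unbounded}
Let $X=\mathbb{P}^3$ and let $D$ consist of three coordinate planes, so that $U=\mathbb{A}^1\times\G_m^2$ and $L=\OO(1)$. For a homomorphism of tori $\G\to\G_m^2$ with finite kernel, let $Y\to X$ be a smooth toric compactification of $\mathbb{A}^1\times\G\to U$. The polytope of $f^*L$ is a pyramid of height one, and the polytope of $\Xi_Y$ is its apex. So all these maps are rigid. They include subvarieties and covers of arbitrarily large degree through any point of $U$.
\end{exa}

\begin{exa}\label{exa:nef}
Let $X=\mathbb{P}(\OO\oplus H)$, where $H$ is an ample line bundle on a K3 surface with infinitely many rational curves. Let $D$ be the negative section. Then $-(K_X+D)$ is nef and big. If $Y$ is the ruled surface over the normalization of a rational curve, then $\Xi_Y$ is the pullback of $K_{\mathbb{P}^1}$, which is not pseudo-effective. The images of these surfaces are Zariski dense.
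\end{exa}

\section{Proof of Theorem \ref{thmA} and an application}

In this section $(X,D)$ is defined over a number field $k\subset\C$. The letter $K$ denotes a finitely generated extension of $k$, whose algebraic closure we embed into $\C$. Fix $C$ as in Theorem \ref{thm:structure}, and let $V$ be the smallest closed subset containing $D$ for which the theorem holds. It is invariant under $\operatorname{Aut}(\C/k)$, so it is defined over $k$.

We begin with the branch locus of a rigid map. The argument follows Sengupta \cite{Sen21}, with Lemma \ref{lem:defined} taking care of the boundary.

\begin{lem}\label{lem:branch}
Let $f\colon Y\to X$ be a rigid log map with $f(Y)\not\subseteq V$. Assume that it factors through a log map $Y_1\to X$ which is birational onto $f(Y)$. Then $Y_1$ is rigid, and $Y^\circ$ is \'etale over $Y_1^\circ$. Moreover, the normalization of $Y_1$ in $Y$ is \'etale over the open subset on which $Y_1\to X$ is an immersion with image outside $V$.
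\end{lem}

\begin{proof}
By Theorem \ref{thm:structure} and \eqref{eq:klt}, the divisor $\Xi_{Y_1}$ is $\Q$-effective. So $Y_1$ is rigid, and $R_Y$ is the sum of the pullback of $R_{Y_1}$ and the logarithmic ramification divisor. This proves the first two assertions.

For the last one, let $E\not\subseteq D_Y$ be a component of $R_Y$ on which $f$ is generically finite. By purity of the branch locus, it suffices to show that $f(E)\subseteq V$. We may assume that $D_Y+E$ has simple normal crossings. The log canonical class of the dlt pair $(Y,D_Y+E+\Lambda)$ is $R_Y+E$, which has numerical dimension zero. By \cite[Theorem 5.1]{Gon11}, an MMP with scaling terminates, and it contracts $E$.

Let $E'$ be the transform of $E$ just before it is contracted. Then $K_{E'}+\Diff$ is negative on a covering family of curves. By Lemma \ref{lem:defined}, every divisor on $E'$ which is mapped into $D$ has coefficient one in the different. So the pushforward of $K_E+D_E+\Lambda|_E$ to $E'$ is at most $K_{E'}+\Diff$. Hence $\Xi_E$ is not pseudo-effective, and $f(E)\subseteq V$ by Theorem \ref{thm:structure}.
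\end{proof}

A complex variety has only finitely many \'etale covers of a given degree. So, by the lemma, the rigid log maps of degree at most $C$ with image not contained in $V$ are birationally bounded. We fix $N\geq2$ such that $L+\frac1ND$ is ample and each of these maps is birational to a log map on which all coefficients of $f^*D$ are at most $N$.

The fibration in Theorem \ref{thm:structure} need not be defined over the ground field. We now replace it by one which is.

\begin{lem}\label{lem:canonical}
There is a constant $C'$ with the following property. Let $f\colon Y\to X_K$ be a rigid log map with $f(Y)\not\subseteq V_K$. After blowing up $Y$, there is a contraction $Y\to T$ over $K$ whose generic fiber $F$ is a rigid log map of degree at most $C'$, such that $\Pic(Y^\circ)_\Q\to\Pic(F^\circ)_\Q$ is injective.
\end{lem}

\begin{proof}
Blowing up changes $Y^\circ$ only in codimension at least two. Write
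\[ D_Y-R_Y-\tfrac1Nf^*D=\Delta^+-\Delta^- \]
with $\Delta^\pm\geq0$ having no common components. The coefficients of $\Delta^+$ are at most $1-\frac1N$. After blowing up, we may assume that $(Y,\Delta^+)$ is log smooth and terminal \cite[Proposition 2.36]{KM98}. Then every valuation with log discrepancy at most $1$ for $(Y,\Delta^+-\Delta^-)$ is a divisor on $Y$ which is not in $\Delta^-$. We have
\[ K_Y+\Delta^++f^*(L+\tfrac1ND)\sim_\Q\Delta^- . \]

Let $Y\to T$ be the Iitaka fibration of $\Delta^-$, which we may assume to be a morphism. Since $R_Y$ is integral, its support lies in that of $\Delta^-$, so $F$ is rigid. A minimal model $F'$ of $\Delta^-|_F$ carries a $\frac1N$-lc pair with big boundary and trivial log canonical class. Such varieties are bounded \cite[Corollary 1.2]{Bir21}, and the degree of $F$ is at most the volume of $-K_{F'}$. This gives $C'$.

Work now over $\C$, and let $F_0$ be the geometric generic fiber of the morphism $Y^\circ\to\G$ from Theorem \ref{thm:structure}. Represent it by a log map on which $f^*D$ has coefficients at most $N$. Every prime divisor on $F_0$ outside $R_{F_0}$ has log discrepancy at most $1$ for $(Y,\Delta^+-\Delta^-)$. So a section of a multiple of $\Delta^-$ restricts to a function on $F_0$ with poles only along $R_{F_0}$, that is, to a constant. Hence $Y\to T$ factors rationally through $\G$.

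It follows that the prime divisors on $Y^\circ$ which are vertical over $T$ are geometrically principal, and thus torsion in $\Pic(Y^\circ)$. They generate the kernel of $\Pic(Y^\circ)\to\Pic(F^\circ)$.
\end{proof}

For maps of bounded degree we can use Hilbert's irreducibility argument, cf.\ \cite{LT17} and \cite[Section 6]{LST22}.

\begin{prop}\label{prop:bounded}
Fix $C'$. There are finitely many thin maps $X_j\to X$ over $k$ with the following property. Let $F\to X_K$ be a rigid log map of degree at most $C'$, for any $K$, such that $\operatorname{Spec}K(F)\to X$ lifts to no $X_j$. Then $\Pic(U)_\Q\to\Pic(F^\circ)_\Q$ is surjective.
\end{prop}

\begin{proof}
We include the components of $V$ among the $X_j$. The image of $F$ defines a $K$-point $t$ of a fixed closed subscheme of finite type of $\Hilb(X)$. By Noetherian induction it suffices to consider an integral closed subscheme $T_0$ in which such points are dense, and to treat those $t$ which lie in a dense open subset of $T_0$.

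Let $g\colon\cU\to X$ be a log resolution of the main component of the universal family over $T_0$. If $g$ is not dominant, we add its image to the list. Otherwise $g$ is generically finite by Lemma \ref{lem:family}, and we add $g$ to the list unless it is birational. So assume that $g$ is birational. Let $\cU^\circ$ be the complement of $g^{-1}(D)$ and of the exceptional divisors. It is an open subset of $U$. After shrinking $T_0$, its fiber over $t$ is $\cU_t^\circ$.

Let $F^\nu$ be the normalization of $\cU_t^\circ$ in $K(F)$. By Lemma \ref{lem:branch}, $F^\nu$ is \'etale over $\cU_t^\circ\setminus V$, and we may assume that $F^\circ$ is an open subset of $F^\nu$. It is therefore enough to show that $\Pic(U)_\Q\to\Cl(F^\nu)_\Q$ is surjective. Note that $F$ is geometrically rationally connected, being geometrically birational to a variety of Fano type.

The geometric generic fiber of $\cU^\circ$ has finitely many normal connected covers of degree at most $C'$ which are \'etale outside $V$. Choose a horizontal divisor $H\subset\cU^\circ$ over $k$ such that, for each of these covers which is rationally connected, the components over $H$ span the rational class group. Choose a finite Galois extension of $k(X)$, with group $\Gamma$, and let $\widetilde\cU\to\widetilde T$ be the normalizations of $\cU^\circ$ and $T_0$ in it. We require:
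\begin{itemize}
\item the geometric generic fiber of $\widetilde\cU\to\widetilde T$ dominates all the covers above;
\item every prime divisor of $\widetilde\cU$ over $H$ has geometrically irreducible generic fiber over $\widetilde T$.
\end{itemize}
The second condition is achieved by adjoining a finite Galois extension of $k(T_0)$. All these properties concern fundamental groups, rational connectedness, irreducible components and the second cohomology of log resolutions. So they hold for every geometric fiber after shrinking $T_0$. We add to the list the branch locus of $\widetilde\cU\to X$, and projective models of $\widetilde\cU/\Gamma'\to X$ for all proper subgroups $\Gamma'\subset\Gamma$.

Since the generic point of $F$ lifts to none of these, the pullback of $\widetilde\cU$ to $K(F)$ is a field, with Galois group $\Gamma$. Let $\widetilde F$ be the normalization of $F^\nu$ in this field. By the first condition, each geometric component of $\widetilde F$ maps isomorphically onto a geometric fiber of $\widetilde\cU\to\widetilde T$. These components are conjugate over $K$. So, by the second condition, each prime divisor of $\widetilde\cU$ over $H$ has irreducible preimage in $\widetilde F$.

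The group $\Gamma$ permutes transitively the prime divisors over a given component of $H$. Hence each component of $H$ has irreducible preimage in $F^\nu=\widetilde F/\Gamma$, and the class of this preimage comes from $\Pic(U)_\Q$. Taking Galois invariants in the geometric class group, we see that these preimages span $\Cl(F^\nu)_\Q$.
\end{proof}

\begin{thm}\label{thm:picard}
There are finitely many thin maps $X_j\to X$ over $k$ with the following property. If $Y\to X_K$ is a rigid log map, for any $K$, and $\operatorname{Spec}K(Y)\to X$ lifts to no $X_j$, then $\Pic(U)_\Q\to\Pic(Y^\circ)_\Q$ is surjective.
\end{thm}

\begin{proof}
The fiber $F$ of Lemma \ref{lem:canonical} has the same function field as $Y$. By Proposition \ref{prop:bounded}, the composite $\Pic(U)_\Q\to\Pic(Y^\circ)_\Q\to\Pic(F^\circ)_\Q$ is surjective, and the second map is injective.
\end{proof}

We are now ready to prove the main result.

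\begin{thm}\label{thm:main}
There are finitely many thin maps $X_j\to X$ over $k$ with the following property. If an adapted log map $f\colon Y\to X$ does not factor rationally through any of them, then
\[ \big(a(Y;\by),b(Y;\by)\big)\leq\big(a(X;f(\by)),b(X;f(\by))\big)\quad\text{for every }\by . \]
If $a(Y;\by)=1$, then $f$ is not face contracting at $\by$.
\end{thm}

\begin{proof}
Since $X$ is of Fano type, finitely many effective divisors generate its effective cone. We add their components and those of $V$ to the thin maps of Theorem \ref{thm:picard}. Put $\bx:=f(\by)$. Then $f^*$ maps $\Eff(X;\bx)$ into $\Eff(Y;\by)$.

If $a(X;\bx)=-\infty$, then $-L\in\Eff(X;\bx)$, so $a(Y;\by)=-\infty$ as well. Assume that $a(X;\bx)=1$. By Theorem \ref{thm:structure} we have $a(Y;\by)\leq1$, and we may assume that equality holds. The transpose of $f^*$ then maps $\cF(Y;\by)$ to $\cF(X;\bx)$. It remains to prove that this map is injective. Let $\ell\in\cF(Y;\by)$ satisfy $\ell\circ f^*=0$.

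Let $\varphi\colon Y\to S$ be the Iitaka fibration of $\Xi_Y$. For any vertical prime divisor, there is an effective divisor $\Q$-linearly equivalent to $\Xi_Y$ whose support contains that divisor and $\overline R$. Hence $\ell$ vanishes on the prime divisors of $Y\setminus D_Y$ which are vertical or contained in $\overline R$. It also vanishes on the elements of each $A_v$ which are not active.

Since $f$ is adapted, the active geometric components through $y_v$ meet in a stratum of the geometric generic fiber which is not contained in $\Supp R_{Y_\eta}$. By Theorem \ref{thm:structure} their contact vectors are independent. So pulling back the geometric components of $D$ through $f(y_v)$ gives a surjection onto the real vector space spanned by these active components. Taking invariants under the Galois group of $k_v$, we see that every active element of $A_v$ lies in the image of $f^*$ modulo the inactive ones. Thus $\ell$ vanishes on all of $A_v$.

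It follows that $\ell$ factors through $\Pic(Y_\eta^\circ)_\R$. By Theorem \ref{thm:picard}, applied with $K=k(S)$, this space is spanned by pullbacks from $U$. Hence $\ell=0$.
\end{proof}

\begin{cor}\label{cor:thin}
Let $f\colon Y\to X$ run over the adapted log maps over $k$ which, at some $\by$, violate the inequality of Theorem \ref{thm:main} or are face contracting. Then $\bigcup_ff(Y(k))$ is contained in a thin subset of $X(k)$.
\end{cor}

\begin{proof}
Each such $f$ factors rationally through some $X_j$. Since $Y$ is smooth and $X_j$ is projective, the Lang--Nishimura argument lifts every point of $Y(k)$ to a rational point on the closure of the graph of $Y\dashrightarrow X_j$. So $f(Y(k))$ lies in the image of $X_j(k)$.
\end{proof}

\end{document}
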